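\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\qq}{\mathfrak Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bp}{\mathbf p}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bP}{\mathbf P}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

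\begin{document}
\title[Global independence for discrete DAG models]{Priors for discrete DAG models with global independence in an arbitrary set of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massam and Weso\l owski proved that local and global parameter independence, with respect to a separating family $\cP$ of moral directed acyclic graphs (DAGs) with a common skeleton, characterize the $\cP$-Dirichlet distribution. We solve the characterization problem under global independence alone, for an arbitrary family $\cP$ of DAGs. We do not assume a density, only that no conditional probability table is concentrated on a hyperplane. The DAGs are then necessarily Markov equivalent, and the prior is a $\cP$-Dirichlet distribution in which certain explicit groups of log-linear interactions have been given arbitrary independent laws. The conclusion can fail as soon as one table lies on a hyperplane.

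We deduce a necessary and sufficient condition for a set of local independence assumptions to force the $\cP$-Dirichlet. In particular, separation is necessary, and for a separating family local independence in a single DAG is enough.
\end{abstract}

\maketitle

\section{Introduction}
A prior for a discrete model Markov with respect to a directed acyclic graph (DAG) is usually specified vertex by vertex. Each vertex $v$ carries the table of conditional probabilities of $X_v$, with one row for each configuration of its parents. Following Spiegelhalter and Lauritzen (1990), one speaks of \emph{global} independence when these tables are independent, and of \emph{local} independence when the rows of each table are independent. For one DAG, these assumptions leave the law of each row free. In model selection, however, the same prior has to serve several DAGs, and they become very restrictive.

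Geiger and Heckerman (1997) showed that a prior with a positive density which has both properties for two particular complete DAGs is Dirichlet. Bobecka and Weso\l owski (2009) used moments to remove the density assumption for two-way tables. Massam and Weso\l owski (2016), cited below as [MW] with the numbering of the arXiv version, considered a family $\cP$ of moral DAGs with a common decomposable skeleton. They called $\cP$ separating if no vertex has the same parents in all its members. Their Theorem 6.1 says that, for a separating family, local and global independence in every DAG of $\cP$, with non-constant rows, force all rows to be Dirichlet. Such a prior is called $\cP$-Dirichlet.

Global independence is the more basic of the two properties, since it is what makes the marginal likelihood factorize over the vertices. Less is known about it. For a $2\times2$ table, Geiger and Heckerman (1995, Section 4) observed that the positive densities with global independence in both directions are the Dirichlet densities multiplied by a function of the odds ratio. They also suggested that local independence in one network should suffice to give the Dirichlet for any number of variables. For priors with a density and the family of all complete DAGs, Rusakov and Geiger (2001) derived the form of the prior under global independence, together with a minimal set of assumptions leading to the Dirichlet. Without densities, the $2\times 2$ table with a fixed odds ratio is covered by a theorem of Ko\l odziejek, Letac, Piccioni and Weso\l owski (2025); see Section 1.1 of Gyotoku, Sasada and Weso\l owski (2026).

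Our first contribution, Theorem \ref{main}, describes the priors with global independence for any family $\cP$ of DAGs. Local independence, separation, morality and the common skeleton all disappear from the hypotheses of [MW], and no density is assumed. We require only that the free entries of each table have a nonsingular covariance matrix. All the priors in the theorem of [MW] meet this requirement, and so do singular priors such as those with fixed generic odds ratios. Without it the theorem is false. Our second contribution, Theorem \ref{local}, says exactly which local independence assumptions must be added to obtain the $\cP$-Dirichlet.

Like Bobecka and Weso\l owski (2009) and [MW], we start from moments. Without local independence the moments no longer factorize over rows, and their functional equation is not available. We use instead an intertwining relation between posterior moment matrices. We solve it for large samples by a compactness argument and return to the prior by analytic continuation. This settles the reversal of one covered edge. We then show that any two DAGs satisfying our hypothesis are joined by such reversals through DAGs which also satisfy it.

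Section \ref{prelim} fixes notation. Section \ref{laws} describes the $\cP$-Dirichlet distributions and defines their extension. Section \ref{char} contains the characterizations, special cases and counterexamples, and Section \ref{concl} concludes. The main proofs are in the Appendix.

\section{Preliminaries}\label{prelim}
\subsection{Graph theoretical notions}
Let $V=\{1,\ldots,d\}$. We often omit the braces around singletons. As in [MW], a DAG on $V$ is identified with its parent function $\p$, and $\q_v=\p_v\cup v$ is the \emph{family} of $v$. Distinct vertices of a DAG have distinct families. An order of $V$ is compatible with $\p$ if parents precede their children. An \emph{immorality} is a configuration $a\to b\leftarrow a'$ with $a,a'$ distinct and not adjacent. A DAG without immoralities is \emph{moral}.

An edge $u\to v$ is \emph{covered} if $\p_v=\p_u\cup u$. We use two standard facts. Two DAGs are Markov equivalent if and only if they have the same skeleton and the same immoralities (Verma and Pearl, 1990). This holds if and only if one is obtained from the other by successive reversals of covered edges (Chickering, 1995).

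Throughout, $\cP$ is a nonempty set of DAGs on $V$. It is \emph{separating} if for each $v$ there are $\p,\p'\in\cP$ with $\p_v\ne\p'_v$.

\subsection{Tables and parameter independence}
The variable $X_v$ takes values in a finite set $\I_v$ with $|\I_v|\ge2$. For $D\subset V$, let $\I_D=\prod_{v\in D}\I_v$ and let $L_D$ be the space of real functions on $\I_D$. For $D\subset Q$ we regard $L_D$ as a subspace of $L_Q$. We write $x^D$ for the $D$-margin of $x\in L_Q$, obtained by summing over the other coordinates. For arrays of the same shape,
$$\langle x,r\rangle=\sum_i x(i)r(i),\qquad [x]^r=\prod_i x(i)^{r(i)}.$$

Let $\bp$ be a random vector of strictly positive cell probabilities on $\I_V$. For disjoint $A,R\subset V$ put $\bp^{A|R}=\bp^{A\cup R}/\bp^R$. This is a random stochastic matrix with rows $\bp^{A|R}_k$, $k\in\I_R$. The matrices $\bp^{v|\p_v}$, $v\in V$, are the \emph{tables} of the DAG $\p$.

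\begin{definition}
A random stochastic matrix is \emph{non-degenerate} if its law is not concentrated on a proper affine subspace of the space of matrices with unit row sums.

\emph{Global independence} holds for $\bp$ with respect to $\p$ if $\bp=\prod_v\bp^{v|\p_v}$ a.s.\ and the tables of $\p$ are independent. We denote by $\cD(\bp)$ the set of DAGs for which global independence holds and all tables are non-degenerate.
\end{definition}

\subsection{Dirichlet tables and the hyper Dirichlet}
For positive $\alpha\in L_{A\cup R}$ we write $\bp^{A|R}\sim\Dir(\alpha)$, and call the matrix Dirichlet, if its rows are independent and row $k$ has the classical Dirichlet law with parameter $\alpha(k,\cdot)$. Such a matrix is non-degenerate. The aggregation property of the Dirichlet law gives
\begin{equation}\label{agg}
\bp^{\{u,v\}|R}\sim\Dir(\alpha)\iff
\big(\bp^{u|R},\bp^{v|R\cup u}\big)\sim\Dir(\alpha^{R\cup u})\otimes\Dir(\alpha).
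\end{equation}

Following [MW], $\bp$ is \emph{$\p$-Dirichlet} if global independence holds with respect to $\p$ and all tables of $\p$ are Dirichlet. It is \emph{$\cP$-Dirichlet} if it is $\p$-Dirichlet for every $\p\in\cP$.

Let $\alpha\in L_V$ be positive. By \eqref{agg}, the $\p$-Dirichlet law with parameters $\alpha^{\q_v}$, $v\in V$, is unchanged when a covered edge is reversed. Hence $\cP$-Dirichlet laws exist whenever the DAGs of $\cP$ are Markov equivalent (Heckerman, Geiger and Chickering, 1995). When $\p$ is moral, this particular law is the \emph{hyper Dirichlet} law of Dawid and Lauritzen (1993) on the skeleton of $\p$.

\section{$\cP$-Dirichlet and extended $\cP$-Dirichlet distributions}\label{laws}
In this section the DAGs of $\cP$ are Markov equivalent, with skeleton $G$.

\subsection{The $\cP$-Dirichlet distribution}
Let $G_{\cP}$ be the graph on $V$ formed by the edges of $G$ whose direction is not the same in all DAGs of $\cP$. Thus $\cP$ is separating if and only if $G_{\cP}$ has no isolated vertex.

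\begin{proposition}\label{structure}
Let $K$ range over the connected components of $G_{\cP}$. The set $R_K=\p_v\setminus K$ is the same for all $v\in K$ and $\p\in\cP$, and every $\p\in\cP$ induces a moral DAG on $K$.

The vector $\bp$ is $\cP$-Dirichlet if and only if $\bp=\prod_K\bp^{K|R_K}$ a.s.\ and the rows $\bp^{K|R_K}_k$, for all $K$ and $k\in\I_{R_K}$, are independent, each with a hyper Dirichlet law on the subgraph of $G$ induced by $K$.
\end{proposition}

See Section \ref{pfstructure} for the proof. In particular, the $\cP$-Dirichlet laws form one family, whose parameters range over a convex cone. The existence of a single maximal family was left open in Section 4.2.1 of [MW].

\subsection{The extended $\cP$-Dirichlet distribution}
As in [MW], let
$$\qq=\bigcap_{\p\in\cP}\{\q_v:v\in V\}$$
be the collection of sets which are families in every DAG of $\cP$. For $Q\in\qq$ define
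$$T_Q=\{v:\ \q_v=Q\text{ for some }\p\in\cP\},\qquad U_Q=\sum_{v\in T_Q}L_{Q\setminus v},$$
and
$$\eta_Q=\log\bp^Q+U_Q\ \in\ L_Q/U_Q .$$
So $\eta_Q$ records those log-linear interactions of the $Q$-margin which involve all the variables in $T_Q$. Its dimension is
$$n_Q=|\I_{Q\setminus T_Q}|\prod_{v\in T_Q}(|\I_v|-1).$$

For every $v\in T_Q$ we also have $\eta_Q=\log\bp^{v|Q\setminus v}+U_Q$. Therefore, in each DAG of $\cP$, $\eta_Q$ is a function of the one table whose family is $Q$. If $T_Q=\{v\}$, then $\eta_Q$ determines this table. The family $\cP$ is separating if and only if $|T_Q|\ge2$ for all $Q\in\qq$.

We shall condition a $\cP$-Dirichlet law on $\eta=(\eta_Q,\,Q\in\qq)$. For positive $\alpha\in L_Q$ put
$$g_\alpha(\lambda)=\exp\Big\{\langle\alpha,\lambda\rangle-\sum_{i\in\I_Q}e^{\lambda(i)}\Big\},\qquad\lambda\in L_Q.$$
All gamma variables below have scale one. If $Y$ has independent gamma entries with shapes $\alpha$, then $\log Y$ has density proportional to $g_\alpha$, and $Y/Y^{Q\setminus v}\sim\Dir(\alpha)$.

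For a coset $y\in L_Q/U_Q$, let $\Gamma_{\alpha,y}$ be the law of $e^\lambda$, where $\lambda$ has density proportional to $g_\alpha$ with respect to Lebesgue measure on $y$. This is the conditional law of $Y$ given $\log Y\in y$. Since $g_\alpha(\lambda)\le Ce^{-c\|\lambda\|}$ for some $c,C>0$, it is weakly continuous in $y$.

Now let $\cL$ be a $\cP$-Dirichlet law and $\p\in\cP$. We obtain a weakly continuous version of $\cL(\cdot\,|\,\eta=y)$ as follows. The tables of $\p$ are independent. A table with $\q_v\notin\qq$ keeps its Dirichlet law. A table with $\q_v=Q\in\qq$ and parameter $\alpha$ is distributed as $Y/Y^{Q\setminus v}$, where $Y\sim\Gamma_{\alpha,y_Q}$. Since $\eta$ has a positive density under $\cL$, a continuous version is unique. It therefore does not depend on $\p$.

\begin{definition}
An \emph{extended $\cP$-Dirichlet distribution} is a law of the form
\begin{equation}\label{ext}
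\int\cL(\cdot\,|\,\eta=y)\ \prod_{Q\in\qq}\nu_Q(dy_Q),
\end{equation}
where $\cL$ is a $\cP$-Dirichlet law and each $\nu_Q$ is an arbitrary probability measure on $L_Q/U_Q$.
\end{definition}

When the $\nu_Q$ have densities, \eqref{ext} is simply a law with density $\prod_QH_Q(\eta_Q)$ with respect to $\cL$.

\begin{example}
Let $\cP$ consist of the complete DAGs with orders $(1,2,3)$ and $(3,2,1)$. By Proposition \ref{structure}, $\cL$ is a classical Dirichlet law. Here $\qq=\{V\}$ and $T_V=\{1,3\}$. Thus the log odds ratios of $X_1$ and $X_3$ at the various levels of $X_2$ may have any joint law. If $\cP$ contains all six orders, then $T_V=V$ and only the three-factor interaction is free.
\end{example}

\section{Characterizations by global independence}\label{char}
\subsection{The extended $\cP$-Dirichlet}
Our main result is the following.

\begin{theorem}\label{main}
Let $\cP$ be any nonempty family of DAGs on $V$. Suppose that global independence holds for $\bp$, with non-degenerate tables, with respect to every DAG of $\cP$. Then the DAGs of $\cP$ are Markov equivalent and $\bp$ has an extended $\cP$-Dirichlet distribution.

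Conversely, under any extended $\cP$-Dirichlet distribution, global independence holds with respect to every DAG of $\cP$.
\end{theorem}

The proof is completed in Section \ref{pfmain}. Its analytic part concerns a stack of two-way tables, and we state this part separately.

Let $Z,I,J$ be finite nonempty sets with $|I|,|J|\ge2$. For each \emph{layer} $z\in Z$, let $\pi_z$ be a random strictly positive probability table on $I\times J$. The layers may be dependent. Write
$$\pi_z(i,j)=\ba_{zi}\,\bP_z(i,j)=\bb_{zj}\,\bP^*_z(j,i),$$
where the row vectors $\ba_z,\bb_z$ are the margins of $\pi_z$ and $\bP_z,\bP^*_z$ are stochastic matrices. We regard $\bP=(\bP_z)_z$ as one stochastic matrix with rows indexed by $Z\times I$, and similarly for $\bP^*$. Put $\ba=(\ba_z)_z$ and $\bb=(\bb_z)_z$.

\begin{theorem}\label{twoway}
Suppose that $\ba$ is independent of $\bP$, that $\bb$ is independent of $\bP^*$, and that $\bP$ and $\bP^*$ are non-degenerate. Then the $\ba_z$, $z\in Z$, are independent Dirichlet vectors, and so are the $\bb_z$, $z\in Z$. For each $z$, the parameters of $\ba_z$ and of $\bb_z$ have the same sum.
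\end{theorem}

\subsection{The $\cP$-Dirichlet}
We now ask how much local independence is needed to remove the arbitrary laws $\nu_Q$. A \emph{row} of $\cP$ is a triple $(Q,v,k)$, where $Q=\q_v$ for some $\p\in\cP$ and $k\in\I_{Q\setminus v}$. Its \emph{cells} are the elements of $\{k\}\times\I_v\subset\I_Q$. We say that local independence holds at this row if $\bp^{v|Q\setminus v}_k$ is independent of the collection of the other rows of its table.

\begin{theorem}\label{local}
Let $\cP$ be a family of Markov equivalent DAGs and let $\cR$ be a set of rows of $\cP$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every $\bp$ with $\cP\subset\cD(\bp)$ and with local independence at each row in $\cR$ is $\cP$-Dirichlet.
\item[(ii)] The family $\cP$ is separating and, for each $Q\in\qq$, there is no nonzero $\gamma\in L_Q$ which satisfies $\gamma^{Q\setminus t}=0$ for all $t\in T_Q$ and vanishes on the cells of all rows $(Q,v,k)\in\cR$.
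\end{enumerate}
\end{theorem}

The proof is in Section \ref{pflocal}. The rows of one table with family $Q$ cover $\I_Q$, so we obtain the following strengthening of Theorem 6.1 of [MW].

\begin{corollary}\label{one}
Let $\cP\subset\cD(\bp)$ be separating. Suppose that, for each $Q\in\qq$, the table with family $Q$ has independent rows in at least one DAG of $\cP$. Then $\bp$ is $\cP$-Dirichlet. In particular, this is so if local independence holds for a single DAG of $\cP$.

Neither separation nor the assumption on any one $Q\in\qq$ can be omitted.
\end{corollary}

For a separating family, the smallest size of a set $\cR$ satisfying (i) is
\begin{equation}\label{count}
\sum_{Q\in\qq}\frac{n_Q}{\max_{v\in T_Q}|\I_v|-1}.
\end{equation}
Indeed, the arrays $\gamma$ with the zero margins in (ii) form the space $U_Q^\perp$, of dimension $n_Q$. A row $(Q,v,k)$ imposes at most $|\I_v|-1$ conditions on this space, which gives the lower bound. To attain it, choose $v\in T_Q$ with the most levels and fix a baseline level for each $t\in T_Q\setminus v$. Take the rows $(Q,v,k)$ in which no such $t$ is at its baseline. The zero margins then determine all other entries of $\gamma$.

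\subsection{Special cases}
\subsubsection{Decomposable graphs and the hyper Dirichlet distribution}
If $G_{\cP}$ has several components, Proposition \ref{structure} allows their parameters to be rescaled separately, which the hyper Dirichlet does not. Together with Corollary \ref{one}, this replaces the sufficient conditions of Theorem 6.2 of [MW] by an exact one.

\begin{corollary}
Let $\cP$ be a family of moral DAGs with a common connected skeleton, and let $d\ge2$. The assumption $\cP\subset\cD(\bp)$, together with local independence in one DAG of $\cP$, forces a hyper Dirichlet law if and only if $G_{\cP}$ is connected.
\end{corollary}

For a chain with its two opposite directions, $G_{\cP}$ is connected, $\qq$ is the set of edges, and $T_Q=Q$. Global independence alone then gives a hyper Dirichlet law in which the odds ratios of the different edges have arbitrary independent laws.

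\subsubsection{The complete graph and the classical Dirichlet distribution}
Let $d\ge2$ and let $\cP$ consist of complete DAGs such that every vertex is last in one of them. Then $G_{\cP}$ is complete, $\qq=\{V\}$ and $T_V=V$. Only the interaction of highest order is free. If all variables are binary, then \eqref{count} equals one. So local independence at a single row of a last vertex forces the classical Dirichlet distribution.

\subsection{The non-degeneracy assumption}
Non-degeneracy is much weaker than the existence of a density. Under \eqref{ext}, a table with family $Q\in\qq$ and $|T_Q|\ge2$ is non-degenerate as soon as its rows are pairwise distinct with positive probability.

To see this, note that an almost sure affine relation holds on the whole coset $y$, for $\nu_Q$-almost every $y$. Let $c_k$ be its vector of coefficients for row $k$. Since $L_{\{v\}}\subset U_Q$, there is a matrix $\theta$ with distinct rows such that
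$$\sum_k\frac{\langle c_k\theta_k,x\rangle}{\langle\theta_k,x\rangle}$$
is constant in $x\in(0,\infty)^{\I_v}$, where $c_k\theta_k$ is the entrywise product. The denominators are pairwise non-proportional linear forms, so each divides its numerator. Hence every $c_k$ is a constant vector and the relation is trivial.

Thus Theorem \ref{main} covers, for instance, two-way tables of any size with fixed odds ratios, provided that no two rows and no two columns are proportional.

In [MW], non-degeneracy means only that no row is constant. The next two examples show that this is not enough without local independence. In both, $\cP=\{1\to2,\ 2\to1\}$, so that both margins are Dirichlet under any law \eqref{ext}.

\begin{example}
Let $\pi$ be a Dirichlet $2\times2$ table. Let $W\in(0,1)$ be independent of $\pi$, neither constant nor beta distributed. Define a $2\times3$ table by
$$\bp(i,\cdot)=\big(\pi(i,1),\ W\pi(i,2),\ (1-W)\pi(i,2)\big).$$
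By \eqref{agg}, global independence holds in both directions, and no row of any table is constant. Of the four tables, only $\bp^{1|2}$ is degenerate: two of its rows coincide. The margin of $X_2$ is not Dirichlet, because $W$ is not beta.
\end{example}

\begin{example}
Let $\pi$ be a Dirichlet table on $\{0,1\}^2$. Let $\bp$ be the law on $\{0,1,2\}^2$ of the sum of two independent draws from $\pi$. Each of the four tables of $\bp$ is a function of the corresponding table of $\pi$, so global independence holds in both directions. This time the rows of each conditional table are a.s.\ distinct. Yet the margins are binomial, so they lie on a curve and are not Dirichlet. The conditional tables are degenerate because the three conditional means are in arithmetic progression.
\end{example}

\section{Conclusion}\label{concl}
For non-degenerate priors, global independence in several directions already imposes the $\cP$-Dirichlet form on everything except the interactions $\eta_Q$, $Q\in\qq$. Prior knowledge about each $\eta_Q$ can be expressed freely, even by fixing its value, without losing the factorization of the marginal likelihood in any DAG of $\cP$. For a separating family, the only role of local independence is to determine the form of the laws of these interactions. We have not classified the degenerate solutions. The last two examples show that they include laws of a different kind.

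\vspace{8mm}
\small
\noindent{\bf References}
\begin{enumerate}
\item {\sc Bobecka, K., Weso\l owski, J.}, Moments approach to characterizations of Dirichlet tables through neutralities. {\em Publ. Math. Debrecen} {\bf 74} (2009), 321--339.
\item {\sc Chickering, D.M.}, A transformational characterization of equivalent Bayesian network structures. {\em Proc. 11th Conf. on Uncertainty in Artificial Intelligence} (1995), 87--98.
\item {\sc Dawid, A.P., Lauritzen, S.L.}, Hyper Markov laws in the statistical analysis of decomposable graphical models. {\em Ann. Statist.} {\bf 21} (1993), 1272--1317.
\item {\sc Geiger, D., Heckerman, D.}, A characterization of the Dirichlet distribution with application to learning Bayesian networks. {\em Proc. 11th Conf. on Uncertainty in Artificial Intelligence} (1995); arXiv:1302.4949.
\item {\sc Geiger, D., Heckerman, D.}, A characterization of the Dirichlet distribution through global and local parameter independence. {\em Ann. Statist.} {\bf 25} (1997), 1344--1369.
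\item {\sc Gyotoku, Y., Sasada, M., Weso\l owski, J.}, Independence properties for tree beta models. arXiv:2609.15199 (2026).
\item {\sc Heckerman, D., Geiger, D., Chickering, D.M.}, Learning Bayesian networks: the combination of knowledge and statistical data. {\em Machine Learn.} {\bf 20} (1995), 197--243.
\item {\sc Ko\l odziejek, B., Letac, G., Piccioni, M., Weso\l owski, J.}, Probability laws associated to the independence preserving quadrirational Yang--Baxter maps -- the ultimate case. arXiv:2501.17007 (2025).
\item {\sc Massam, H., Weso\l owski, J.}, A new prior for discrete DAG models with a restricted set of directions. {\em Ann. Statist.} {\bf 44} (2016), 1010--1037; arXiv:1412.0972.
\item {\sc Rusakov, D., Geiger, D.}, On parameter priors for discrete DAG models. {\em Proc. 8th Int. Workshop on Artificial Intelligence and Statistics}, PMLR {\bf R3} (2001), 259--264.
\item {\sc Spiegelhalter, D., Lauritzen, S.L.}, Sequential updating of conditional probabilities on directed graphical structures. {\em Networks} {\bf 20} (1990), 579--605.
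\item {\sc Verma, T., Pearl, J.}, Equivalence and synthesis of causal models. {\em Proc. 6th Conf. on Uncertainty in Artificial Intelligence} (1990).
\item {\sc Zabell, S.L.}, W.E. Johnson's ``sufficientness'' postulate. {\em Ann. Statist.} {\bf 10} (1982), 1091--1099.
\end{enumerate}
\normalsize

\section{Appendix}
\subsection{Proof of Theorem \ref{twoway}}
A matrix $H$ with unit row sums maps constant column vectors to constant column vectors. We write $\widehat H$ for the map it induces on column vectors modulo constants. This operation respects products, and $\widehat H=0$ if and only if all rows of $H$ are equal. Every linear map between the quotient spaces is of the form $\widehat H$.

The proof has five parts. Part (a) gives a moment identity and part (b) solves its limiting form. Parts (c) and (d) transfer the solution to the moments themselves, and part (e) identifies the laws.

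\medskip\noindent{\bf (a) A moment identity.}
For a nonnegative real array $x$ on $Z\times I$ and $z,w\in Z$, define the stochastic $I\times I$ matrix
$$A_{zw}(x)(i,i')=\frac{\E\,[\ba]^x\,\ba_{zi}\ba_{wi'}}{\E\,[\ba]^x\,\ba_{zi}}.$$
Define $B_{zw}(y)$ from $\bb$ in the same way. Let $r$ be a nonnegative real array on $Z\times I\times J$, with margins $x$ on $Z\times I$ and $y$ on $Z\times J$. Put $N_z(r)=\E([\bP]^r\bP_z)/\E[\bP]^r$. We claim that
\begin{equation}\label{inter}
A_{zw}(x)\,N_w(r)=N_z(r)\,B_{zw}(y).
\end{equation}

We have $[\pi]^r=[\ba]^x[\bP]^r=[\bb]^y[\bP^*]^r$, with the obvious matching of indices. Consider the ratio
$$\frac{\E\,[\pi]^r\,\ba_{zi}\bb_{wj}}{\E\,[\pi]^r\,\ba_{zi}}.$$
Substitute $\bb_w=\ba_w\bP_w$ and use the independence of $\ba$ and $\bP$. This gives the $(i,j)$ entry of the left side of \eqref{inter}. Alternatively, substitute $\ba_{zi}=\sum_{j'}\pi_z(i,j')$ in the numerator. The two independence assumptions give, in turn,
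\begin{align*}
\E\,[\pi]^r\pi_z(i,j')\bb_{wj}&=B_{zw}(y)(j',j)\ \E\,[\pi]^r\pi_z(i,j')\\
&=B_{zw}(y)(j',j)\,N_z(r)(i,j')\ \E\,[\pi]^r\ba_{zi}.
\end{align*}
Summing over $j'$ proves \eqref{inter}. The same identity holds with the roles of $I$ and $J$ exchanged.

\medskip\noindent{\bf (b) The limiting equations.}
By non-degeneracy, we can choose a finite set $\cF$ of strictly positive points in the support of $\bP$ which affinely spans all matrices with unit row sums. Choose $\cF^*$ likewise for $\bP^*$. Let $2\delta$ be the smallest entry occurring in $\cF$ or $\cF^*$. Fix $\tau\in(0,\infty)^Z$ and put
$$\cX=\Big\{x:\ \sum_ix_{zi}=\tau_z,\quad x_{zi}\ge\delta\tau_z\quad\text{for all }z,i\Big\}.$$
Define $\cY$ in the same way on $Z\times J$. Both sets are compact and have interior points in the affine spaces given by the layer sums $\tau$. Products are taken layer by layer, so that $xP=(x_zP_z)_z$. Then $\cX P\subset\cY$ for $P\in\cF$, and $\cY P^*\subset\cX$ for $P^*\in\cF^*$.

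Consider products $W=P^{(1)}P^{*(1)}\cdots P^{(n)}P^{*(n)}$, with factors taken alternately from $\cF$ and $\cF^*$. Let $\rho_z(n)$ be the largest operator norm of $\widehat W_z$. The maps $\widehat P_z$ span all linear maps between the two quotient spaces, and so do the $\widehat P_z^*$. Hence $\rho_z(n)>0$. Write $z\preceq w$ if $\rho_z(n)\le\rho_w(n)$ for infinitely many $n$. We have $z\preceq z$, and for any $z,w$ at least one of $z\preceq w$ and $w\preceq z$ holds. Set
$$\cN_{zz}=\{(c\,\Id,c\,\Id):c\in\R\},\qquad\cN_{zw}=\{(0,0)\}\quad(z\ne w).$$

\smallskip\noindent\emph{Claim. Let $z\preceq w$. Let $\Phi$ and $\Psi$ be continuous functions on $\cX$ and $\cY$, with values in the endomorphisms of the respective quotient spaces. Suppose that
\begin{equation}\label{limit}
\Phi(x)\widehat P_w=\widehat P_z\Psi(xP),\qquad\Psi(y)\widehat P^*_w=\widehat P^*_z\Phi(yP^*)
\end{equation}
for all $x\in\cX$, $y\in\cY$, $P\in\cF$ and $P^*\in\cF^*$. Then $\Phi$ and $\Psi$ are constant and $(\Phi,\Psi)\in\cN_{zw}$.}

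\smallskip
Iterating \eqref{limit} gives
$$\big(\Phi(x)-\Phi(x')\big)\widehat W_w=\widehat W_z\big(\Phi(xW)-\Phi(x'W)\big).$$
A stochastic matrix with entries at least $\delta$ contracts the $\ell^1$ norm of row vectors with sum zero by the factor $1-\delta$. So $\|xW-x'W\|_1\le(1-\delta)^{2n}\|x-x'\|_1$.

Take $W$ attaining $\rho_w(n)$, divide by $\rho_w(n)$, and let $n\to\infty$ along indices with $\rho_z(n)\le\rho_w(n)$. The right side tends to zero by uniform continuity of $\Phi$. Along a subsequence, $\widehat W_w/\rho_w(n)$ tends to a map of norm one. If $f\ne0$ is in its range, then $\Phi(x)f$ does not depend on $x$.

By the second equation in \eqref{limit}, $\Psi(y)\widehat P^*_wf$ does not depend on $y$. The vectors $\widehat P^*_wf$, $P^*\in\cF^*$, span the whole quotient space, so $\Psi$ is constant. By the first equation, $\Phi$ is constant as well.

Since $\cF$ is affinely spanning, we now have $\Phi H_w=H_z\Psi$ for every family $(H_z)_{z\in Z}$ of linear maps. If $z\ne w$, this gives $\Phi=0$ and $\Psi=0$. If $z=w$, maps of rank one show that every nonzero vector is an eigenvector of $\Phi$. Thus $\Phi=c\,\Id$, and then $\Psi=c\,\Id$. The claim is proved.

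\medskip\noindent{\bf (c) Large samples.}
Fix $z\preceq w$. For $t>0$, consider the pair of continuous functions
\begin{equation}\label{pair}
x\mapsto\widehat A_{zw}(tx)\quad(x\in\cX),\qquad y\mapsto\widehat B_{zw}(ty)\quad(y\in\cY).
\end{equation}
We show that, for all large $t$, it is a constant pair belonging to $\cN_{zw}$.

Suppose this fails along a sequence $t\to\infty$. Subtract from \eqref{pair} a nearest element of $\cN_{zw}$ in the supremum norm, and normalize. We obtain pairs $(\Phi_t,\Psi_t)$ of norm one and at distance one from $\cN_{zw}$. The identity \eqref{inter}, taken modulo constants, is linear in $(\widehat A_{zw},\widehat B_{zw})$ and is satisfied by the elements of $\cN_{zw}$. So it holds for $(\Phi_t,\Psi_t)$ as well.

Let $x_t\to x$ in $\cX$, let $P\in\cF$, and put
$$r_t(z',i,j)=x_{z'i}P_{z'}(i,j)+\frac{(x_t)_{z'i}-x_{z'i}}{|J|},\qquad z'\in Z.$$
This array has margins $x_t$ and $xP$, and it converges to a strictly positive array $r$. Hence, for large $t$,
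\begin{equation}\label{exact}
\Phi_t(x_t)\,\widehat N_w(tr_t)=\widehat N_z(tr_t)\,\Psi_t(xP).
\end{equation}

We next show that $N_{z'}(tr_t)\to P_{z'}$ for every $z'$. On the compact set of stochastic matrices $H$, the functions $[H]^{r_t}$ converge uniformly to $[H]^r$, whose unique maximum is at $P$. Given a neighbourhood $O$ of $P$, there are therefore numbers $0<\kappa<\kappa'$ and a neighbourhood $O'$ of $P$ such that, for large $t$, $[H]^{r_t}\le\kappa$ outside $O$ and $[H]^{r_t}\ge\kappa'$ on $O'$. The law of $\bP$, tilted by $[\bP]^{tr_t}$, gives the complement of $O$ mass at most $(\kappa/\kappa')^t/\Prob(\bP\in O')$. The denominator is positive because $P$ is in the support of $\bP$. So this mass tends to zero, as required.

Since $\Phi_t$ and $\Psi_t$ are bounded by one, \eqref{exact} now gives
\begin{equation}\label{approx}
\Phi_t(x_t)\widehat P_w-\widehat P_z\Psi_t(xP)\longrightarrow0.
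\end{equation}
Subtract the same relation for the constant sequence $x$. The ranges of the $\widehat P_w$, $P\in\cF$, span the quotient space, so $\Phi_t(x_t)-\Phi_t(x)\to0$. This holds along every subsequence and for every choice of $x_t\to x$. As each $\Phi_t$ is continuous, the sequence $(\Phi_t)$ is equicontinuous. By symmetry, so is $(\Psi_t)$.

By the Arzel\`a--Ascoli theorem, a subsequence of $(\Phi_t,\Psi_t)$ converges uniformly. Its limit is at distance one from $\cN_{zw}$. It also solves \eqref{limit}, by \eqref{approx} and its symmetric counterpart. This contradicts the claim in (b).

\medskip\noindent{\bf (d) Analytic continuation.}
The entries of $A_{zw}$ and $B_{zw}$ are real analytic on the open positive orthant and continuous on the closed one. Hence $(\widehat A_{zw}(tx),\widehat B_{zw}(ty))$ is analytic on the convex set of triples $(t,x,y)$ in which $t>0$ and $x,y$ are positive with layer sums $\tau$. By (c), it takes values in $\cN_{zw}$ on a nonempty relatively open subset, and therefore everywhere. Put $t=1$ and recall that $\tau$ was arbitrary. By continuity,
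\begin{equation}\label{scalar}
\big(\widehat A_{zw}(x),\widehat B_{zw}(y)\big)\in\cN_{zw}\qquad(z\preceq w)
\end{equation}
for all nonnegative $x,y$ having the same layer sums.

\medskip\noindent{\bf (e) Identification.}
Let $m_w(x)=\E([\ba]^x\ba_w)/\E[\ba]^x$, and write $e_{zi}$ and $e_i$ for unit arrays. Row $i$ of $A_{zw}(x)$ is $m_w(x+e_{zi})$, and $m_z(x)A_{zw}(x)=m_w(x)$.

For $z\ne w$ with $z\preceq w$, \eqref{scalar} therefore gives $m_w(x+e_{zi})=m_w(x)$. This says that $\ba_z$ and $\ba_w$ are uncorrelated under the law tilted by $[\ba]^x$. The statement is symmetric in $z$ and $w$, so it holds for all $z\ne w$. Consequently, for integer $x$, $m_z(x)$ depends only on $x_z$.

The rest is the classical passage from a linear prediction rule to the Dirichlet law; compare Zabell (1982). By \eqref{scalar}, $\widehat A_{zz}(x)$ is a scalar depending only on the layer sums of $x$. Call it $c_n$ when $x$ is an integer array supported on layer $z$ with sum $n$. For such $x$,
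$$m_z(x+e_{zi})=c_ne_i+(1-c_n)m_z(x).$$
In particular, $\mathrm{Var}\,\ba_{zi}=c_0\,\E\ba_{zi}\,(1-\E\ba_{zi})$. The vector $\ba_z=\bb_z\bP_z^*$ is not constant, because $\bP^*$ is non-degenerate and independent of $\bb$. Also $0<\ba_{zi}<1$. Thus $0<c_0<1$, and we write $c_0=1/(s_z+1)$ with $s_z>0$.

For $i\ne i'$, compute $m_z(x+e_{zi}+e_{zi'})$ in both orders. This gives $c_{n+1}=(1-c_{n+1})c_n$, whence $c_n=1/(s_z+n+1)$. By induction,
$$m_z(x)=\frac{s_z\,\E\ba_z+x_z}{s_z+\sum_ix_{zi}}$$
for all nonnegative integer $x$. These ratios of consecutive moments determine all moments of the bounded vector $\ba$. They are those of independent Dirichlet vectors with parameters $s_z\E\ba_z$. The same argument applies to $\bb$, with the same $s_z$ by \eqref{scalar} at $x=0$, $y=0$. \qed

\subsection{Reduction to covered edges}
Call $A\subset V$ a \emph{cut} if $\bp^A$ and $\bp/\bp^A$ are independent. Let $v_1,\ldots,v_d$ be an order with initial segments $A_k=\{v_1,\ldots,v_k\}$. The first $k$ of the matrices $\bp^{v_j|A_{j-1}}$ are in one-to-one correspondence with $\bp^{A_k}$, and the others with $\bp/\bp^{A_k}$. So these matrices are independent if and only if every $A_k$ is a cut.

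\begin{lemma}\label{cuts}
The intersection of two cuts is a cut.
\end{lemma}
\begin{proof}
For a nonnegative integer array $r$ on $\I_V$, let $\Prob_r$ be the law of $\bp$ tilted by $[\bp]^r$. We first show that $A$ is a cut if and only if the law of $\bp^A$ under $\Prob_r$ depends only on $r^A$. With respect to the prior law of $\bp^A$, this law has density proportional to $[\bp^A]^{r^A}h_r$, where
$$h_r=\E\big([\bp/\bp^A]^r\,\big|\,\bp^A\big).$$
If $A$ is a cut, then $h_r$ is constant. Conversely, suppose the law depends only on $r^A$. Then the functions $h_r$ with a given margin $r^A$ are proportional. By the multinomial theorem, a linear combination of them with positive coefficients equals one. So every $h_r$ is constant. Since $\bp/\bp^A$ is bounded, $A$ is a cut.

Now let $A,B$ be cuts, let $C=A\cap B$, and suppose $r_1^C=r_2^C$. View $r_1$ and $r_2$ as samples, and match their individuals in pairs with equal $C$-coordinates. From each pair form one individual, taking the $A$-coordinates from the first member and all others from the second. The resulting array $r_3$ satisfies $r_3^A=r_1^A$ and $r_3^B=r_2^B$. Since $\bp^C$ is a function of $\bp^A$ and also of $\bp^B$, it has the same law under $\Prob_{r_1}$, $\Prob_{r_3}$ and $\Prob_{r_2}$.
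\end{proof}

For $v\notin B$, say that the pair $(v,B)$ has \emph{base} $S\subset B$ if $\bp^{v|B}=\bp^{v|S}$ a.s.\ and $\bp^{v|S}$ is non-degenerate. In that case, two rows of $\bp^{v|B}$ are a.s.\ equal exactly when their indices agree on $S$. In particular, a base is unique.

\begin{lemma}\label{square}
Let $u,v\notin B$ be distinct, and let $B\cup u$ and $B\cup v$ be cuts. Suppose that $(v,B\cup u)$ has base $S_v$ and $(u,B\cup v)$ has base $S_u$. Then one of the following holds.
\begin{enumerate}
\item[(1)] The pairs $(v,B)$ and $(u,B)$ have bases $S_v$ and $S_u$.
\item[(2)] For some $R\subset B$ we have $S_v=R\cup u$ and $S_u=R\cup v$, and both $(u,B)$ and $(v,B)$ have base $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each of the conditions $u\notin S_v$ and $v\notin S_u$ says that, almost surely, $X_u$ and $X_v$ are independent given $X_B$ under $\bp$. In that case (1) holds. So suppose $u\in S_v$ and $v\in S_u$.

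Use the notation of Theorem \ref{twoway} for $\pi_z=\bp_z^{\{u,v\}|B}$, $z\in\I_B$, with $I=\I_u$ and $J=\I_v$. The two cuts make $\ba$ independent of $\bP$, and $\bb$ independent of $\bP^*$. Each single $\bP_z$ and $\bP^*_z$ is non-degenerate. Applied to one layer at a time, the theorem shows that each $\ba_z$ and each $\bb_z$ is Dirichlet.

Suppose that $\bP^*_z=\bP^*_w$ a.s. Then $\pi_z(i,j)/\pi_w(i,j)$ does not depend on $i$. So, for $i\ne i'$,
$$\frac{\ba_{zi}/\ba_{zi'}}{\ba_{wi}/\ba_{wi'}}=\frac{\bP_w(i,j)\,\bP_z(i',j)}{\bP_z(i,j)\,\bP_w(i',j)}.$$
The two sides are independent, so they equal a constant $c>0$. A ratio of two Dirichlet coordinates has density proportional to $x^{\beta-1}(1+x)^{-\gamma}$ with $\gamma>0$. Its multiple by $c$ has density proportional to $x^{\beta-1}(c+x)^{-\gamma}$. Comparing the poles of the logarithmic derivatives gives $c=1$.

Thus $\ba_z=\ba_w$, that is, $(\bb_z-\bb_w)\bP^*_z=0$. Since $\bP^*_z$ is non-degenerate and independent of $\bb$, we get $\bb_z=\bb_w$. Hence $\pi_z=\pi_w$ a.s. By symmetry, $\bP_z=\bP_w$ a.s.\ also implies $\pi_z=\pi_w$ a.s.

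It follows that $z$ and $w$ agree on $S_u\setminus v$ if and only if they agree on $S_v\setminus u$. These two sets are therefore one set $R$, and $\bp^{\{u,v\}|B}=\bp^{\{u,v\}|R}$. Now index the layers by $\I_R$, so that $\bP$ is non-degenerate. For each fixed value $a$ of $\ba$, the affine map $P\mapsto aP$ is onto the matrices with unit row sums. By independence, $\bp^{v|R}=\ba\bP$ is non-degenerate. So is $\bp^{u|R}$, by symmetry.
\end{proof}

\begin{proposition}\label{connected}
Any two DAGs $\p,\p'\in\cD(\bp)$ are joined by a sequence of covered edge reversals which stays in $\cD(\bp)$. In particular, they are Markov equivalent.
\end{proposition}
\begin{proof}
Take orders $(v_k)$ and $(w_l)$ compatible with $\p$ and $\p'$. By Lemma \ref{cuts}, all the sets
$$C_{kl}=\{v_1,\ldots,v_k\}\cap\{w_1,\ldots,w_l\},\qquad0\le k,l\le d,$$
are cuts. A step in this grid, increasing $k$ or $l$ by one, either leaves the set unchanged or adds a vertex $v$ to a set $B$. Call the step \emph{good} if it leaves the set unchanged or if $(v,B)$ has a base. The steps along the sides $l=d$ and $k=d$ are good, with bases given by $\p$ and $\p'$.

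The unit square with top corner $C=C_{kl}$ has other corners $C\setminus v_k$, $C\setminus w_l$ and $C\setminus\{v_k,w_l\}$. Suppose that the two steps into its top corner are good. If $v_k$ and $w_l$ are distinct elements of $C$, the other two steps are good by Lemma \ref{square}. Otherwise, either no step of the square changes the set, or both routes to the top corner make the same single addition. In the latter case, one of the steps into the top corner makes that addition. So the other two steps are again good. By descending induction on $k+l$, all steps are good.

Each increasing path from $(0,0)$ to $(d,d)$ thus defines an order of $V$ whose initial segments are cuts. With the bases as parent sets, it defines a DAG in $\cD(\bp)$. The two boundary paths give $\p$ and $\p'$. We can pass from one to the other by moving the path across one unit square at a time. By Lemma \ref{square}, each move leaves the DAG unchanged or reverses a covered edge.
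\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}
We carry information along the reversals by an extension of the gamma representation of the Dirichlet law.

Let $D\subset Q$. A positive random array $Y$ on $\I_Q$ is \emph{$D$-gamma} if the entries of $Y^D$ are independent gamma variables and $Y^D$ is independent of $Y/Y^D$. A sum of independent gamma variables is independent of their proportions. Hence such a $Y$ is also $D'$-gamma for every $D'\subset D$.

A \emph{lift} of the table $\theta=\bp^{v|Q\setminus v}$ is an array $Y$ which is both $(Q\setminus v)$-gamma and $\{v\}$-gamma, and for which $Y/Y^{Q\setminus v}$ has the law of $\theta$. Lifts with the same law are identified. If $\theta\sim\Dir(\alpha)$, independent gamma variables with shapes $\alpha$ form a lift.

\begin{lemma}\label{lift}
\textup{(1)} Let $Y$ be $D$-gamma, let $\alpha=\E Y$, and write the law of $\log Y$ as $g_\alpha(\lambda)M(d\lambda)$. Then the locally finite measure $M$ is invariant under translations by $L_D$.

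\textup{(2)} A non-degenerate table has at most one lift.
\end{lemma}
\begin{proof}
(1) Use the coordinates $\phi=\log Y^D$ and $\theta=Y/Y^D$, so that $\lambda=\phi+\log\theta$ and $g_\alpha(\lambda)=g_{\alpha^D}(\phi)[\theta]^\alpha$. The shapes of the entries of $Y^D$ are their means $\alpha^D$. Hence $M$ is a constant multiple of $d\phi\otimes[\theta]^{-\alpha}\Prob(d\theta)$. A translation by an element of $L_D$ translates $\phi$ and fixes $\theta$.

(2) Let $Y$ be a lift of $\theta$. Put $\alpha=\E Y$, $s=\alpha^{Q\setminus v}$ and $\beta=\alpha^{\{v\}}$. For $f\in L_{\{v\}}$, let $\sigma_f\theta$ be the stochastic matrix with rows proportional to $\theta_ke^{-f}$. For bounded measurable $h$, part (1) and the gamma Laplace transform give
\begin{align*}
\E\,h(\sigma_f\theta)&=\E\Big[h\big(Y/Y^{Q\setminus v}\big)\,\frac{g_\alpha(\log Y+f)}{g_\alpha(\log Y)}\Big]\\
&=\E\Big[h(\theta)\,e^{\langle\beta,f\rangle}\prod_k\langle\theta_k,e^f\rangle^{-s_k}\Big].
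\end{align*}
The left side does not depend on the lift. If $s',\beta'$ come from a second lift, then almost surely
$$\sum_k(s_k-s'_k)\log\langle\theta_k,e^f\rangle=\langle\beta-\beta',f\rangle$$
for all rational $f$, and hence for all $f$. Differentiating at $f=0$ gives $\sum_k(s_k-s_k')\theta_k=\beta-\beta'$ a.s. Non-degeneracy forces $s=s'$. Finally, $s$ and the law of $\theta$ determine the law of $Y$.
\end{proof}

The \emph{weight} of a non-degenerate table is $\E Y$ if the table has a lift $Y$, and the constant array $1$ otherwise. The weight of a Dirichlet table is its parameter.

\begin{lemma}\label{reversal}
Let two DAGs of $\cD(\bp)$ differ by the reversal of a covered edge $u\to v$, and let $R$ be the parent set of $u$ before the reversal. Then the \emph{upper} tables $\bp^{v|R\cup u}$ and $\bp^{u|R\cup v}$ have a common lift, and hence a common weight $\alpha$. The \emph{lower} tables satisfy $\bp^{u|R}\sim\Dir(\alpha^{R\cup u})$ and $\bp^{v|R}\sim\Dir(\alpha^{R\cup v})$.
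\end{lemma}
\begin{proof}
By Theorem \ref{twoway} with $Z=\I_R$, the lower tables are Dirichlet, and the parameters of their $k$-th rows have the same sum $s_k$. Take independent gamma variables $\xi_k$ with shapes $s_k$, independent of $\bp$, and put $Y(k,\cdot)=\xi_k\,\bp_k^{\{u,v\}|R}$.

Then $Y^{R\cup u}$ has independent gamma entries, whose shapes are the parameters of $\bp^{u|R}$. It is independent of $Y/Y^{R\cup u}=\bp^{v|R\cup u}$. So $Y$ is $(R\cup u)$-gamma, and likewise $(R\cup v)$-gamma. It is then also $\{u\}$-gamma and $\{v\}$-gamma, and the assertions follow.
\end{proof}

\begin{lemma}\label{cases}
Let $\cP\subset\cD(\bp)$, $\p\in\cP$ and $Q=\q_v$. At least one of the following holds.
\begin{enumerate}
\item[(A)] The table $\bp^{v|\p_v}$ is Dirichlet.
\item[(B)] $Q\in\qq$ and $T_Q=\{v\}$.
\item[(C)] $Q\in\qq$, $|T_Q|\ge2$, and the tables $\bp^{t|Q\setminus t}$, $t\in T_Q$, have a common lift.
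\end{enumerate}
\end{lemma}
\begin{proof}
Follow the table with family $Q$ along a sequence of reversals in $\cD(\bp)$ starting at $\p$. By Lemma \ref{reversal}, there are three possibilities at each step. The table may be untouched. It may be an upper table, and then it is replaced by a table with the same family and the same lift. Or it may be a lower table, and then it is Dirichlet.

Suppose the last possibility occurs on some sequence, and consider its first occurrence. By uniqueness of lifts, $\bp^{v|\p_v}$ has a lift with independent gamma entries. So (A) holds.

Otherwise, by Proposition \ref{connected}, $Q$ is a family in every DAG of $\cP$. For $t\in T_Q\setminus v$, a sequence leading to a DAG in which $t$ has family $Q$ shows that $\bp^{v|\p_v}$ and $\bp^{t|Q\setminus t}$ have a common lift. By uniqueness, it is the same lift for all $t$. So (B) or (C) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
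Let $\cP\subset\cD(\bp)$. Markov equivalence follows from Proposition \ref{connected}.

For $\p\in\cD(\bp)$, let $\cL_\p$ be the $\p$-Dirichlet law whose parameters are the weights of the tables of $\p$. By Lemma \ref{reversal} and \eqref{agg}, $\cL_\p$ is unchanged by a covered reversal within $\cD(\bp)$. By Proposition \ref{connected}, all the $\cL_\p$ are one law $\cL$, which is therefore $\cP$-Dirichlet.

Let $\nu_Q$ be the law of $\eta_Q$ under the given prior, and fix $\p\in\cP$. The tables of $\p$ are independent both under the given prior and under \eqref{ext}. It remains to compare the laws of the individual tables, for which we use Lemma \ref{cases}.

In case (A), the table has the same law as under $\cL$. It keeps this law under \eqref{ext}, whether or not its family belongs to $\qq$. In case (B), the table is a function of $\eta_Q$, so the two laws agree.

In case (C), let $Y$ be the common lift and let $\alpha=\E Y$. By Lemma \ref{lift}(1), the measure $M$ is invariant under $L_{Q\setminus t}$ for all $t\in T_Q$, and hence under $U_Q$. By uniqueness of Haar measure, $M$ is the product of Lebesgue measure on $U_Q$ and a measure on a complementary subspace. So the conditional law of $Y$, given $\log Y\in y$, is $\Gamma_{\alpha,y}$. Moreover, $\log Y+U_Q$ has law $\nu_Q$. Thus the table has the law prescribed by \eqref{ext}.

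For the converse, fix $\p\in\cP$. Under $\cL(\cdot\,|\,\eta=y)$, $\bp$ factorizes according to $\p$ and the tables of $\p$ are independent. Each $y_Q$ enters the law of exactly one table. Integration against a product measure therefore preserves their independence.
\end{proof}

\subsection{Proof of Theorem \ref{local}}\label{pflocal}
Assume (ii), and let $\bp$ be as in (i). We must show that every table of every $\p\in\cP$ is Dirichlet. Separation excludes case (B) of Lemma \ref{cases}, so only case (C) needs attention.

Let $Y$ be the common lift, with $\alpha$ and $M$ as in Lemma \ref{lift}. Let $\mathcal H$ be the additive group of those $f\in L_Q$ for which $M(\cdot+f)=\chi(f)M$ with a constant $\chi(f)>0$. It contains $U_Q$.

Let $(Q,t,k)\in\cR$, and let $\ell$ be its set of cells. Since $Y$ is a lift of $\bp^{t|Q\setminus t}$, its restriction to $\ell$ is independent of its other entries. As $g_\alpha$ is a product over cells, we have $M=M'\otimes M''$, where $M'$ is a measure on $\R^\ell$. Any $f$ supported on $\ell$ agrees on $\ell$ with an element of $L_{\{t\}}$, and $L_{\{t\}}\subset U_Q$ because $|T_Q|\ge2$. Invariance of $M'\otimes M''$ under this element shows that the translate of $M'$ by $f$ is a multiple of $M'$. Thus $f\in\mathcal H$.

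By (ii), no nonzero array is orthogonal both to $U_Q$ and to all these $f$. Hence $\mathcal H=L_Q$. The function $\chi$ is multiplicative. It is continuous, as one sees by integrating a continuous function with compact support. So $\chi(f)=e^{\langle\beta,f\rangle}$ for some $\beta$. The measure $e^{-\langle\beta,\lambda\rangle}M(d\lambda)$ is then translation invariant, and $\log Y$ has density proportional to $g_{\alpha+\beta}$. Therefore $Y$ has independent gamma entries and the table is Dirichlet.

Now suppose that (ii) fails. If $\cP$ is separating, choose $Q$ and $\gamma\ne0$ violating (ii). Otherwise, choose $Q\in\qq$ with $T_Q=\{v\}$, and choose $\gamma\ne0$ with sum zero, supported on the cells of one row $(Q,v,k)$. In both cases $\gamma\perp U_Q$. Multiply a $\cP$-Dirichlet law by a density proportional to
$$2+\sin\langle\gamma,\log\bp^Q\rangle.$$
In each DAG of $\cP$, this factor equals $2+\sin\langle\gamma,\log\theta\rangle$, where $\theta$ is the table with family $Q$. Global independence and non-degeneracy are therefore preserved. The factor involves no row of $\cR$ in the first case, and only one row in the second. So local independence still holds at all rows in $\cR$.

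The factor is non-constant and bounded away from zero and infinity. A ratio of two Dirichlet densities is a multiple of a monomial $[\theta]^\beta$, which is bounded in this way only when $\beta=0$. Thus $\theta$ is not Dirichlet, and (i) fails. \qed

\subsection{Proof of Proposition \ref{structure}}\label{pfstructure}
Let $\{b,c\}$ be an edge of $G_{\cP}$ in $K$, and suppose that $a\to b$ in every DAG of $\cP$. Then $a\ne c$. Also $a$ is adjacent to $c$, since otherwise $a\to b\leftarrow c$ would be an immorality of some but not all of these DAGs. In a DAG with $b\to c$, acyclicity gives $a\to c$.

Edges leaving or entering $K$ have the same direction throughout $\cP$. So a parent $a\notin K$ of one vertex of $K$ is a parent of all vertices of $K$, in every DAG. This proves the assertion on $R_K$. If $a\to b\leftarrow a'$ is an immorality, the same argument shows that $a\to c\leftarrow a'$ is an immorality in one DAG of $\cP$, and hence in all. It follows that $a$ is a parent of every vertex of $K$, so that $a\notin K$. The DAGs induced on $K$ are therefore moral.

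No vertex of $R_K$ is a descendant of a vertex of $K$. So $K$ is an interval in some order compatible with $\p$. When $\bp$ factorizes according to $\p$, this gives $\prod_{v\in K}\bp^{v|\p_v}=\bp^{K|R_K}$. The rows of these tables with $R_K$-coordinates $k$ are exactly the rows of the tables of $\bp_k^{K|R_K}$ for the DAG induced on $K$. It is thus enough to treat the case $K=V$, in which all DAGs are moral and $G_{\cP}$ is connected. We already know that hyper Dirichlet laws are $\cP$-Dirichlet.

Conversely, let $\bp$ be $\cP$-Dirichlet, so that $\cP\subset\cD(\bp)$. For $\p\in\cD(\bp)$, let $\alpha_w$ be the weight of the table of $w$. A connected moral DAG has a single source, since a shortest path between two sources would contain an immorality. Every other vertex $w$ has a last parent $w^-$, and $\p_w\subset\q_{w^-}$. The edges $\{w,w^-\}$ form a spanning tree. Call such an edge \emph{tied} if $\alpha_w$ and $\alpha_{w^-}$ have the same $\p_w$-margin. The connected components of the tied edges partition $V$ into \emph{clusters}.

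We show that the clusters are unchanged by the reversal of a covered edge $u\to v$ within $\cD(\bp)$. Let $R$ and $\alpha$ be as in Lemma \ref{reversal}. The edge $\{u,v\}$ is a tied edge of the tree both before and after the reversal. Contract it to a point. The other tree edges then have the same ends before and after. In both DAGs the weights of $u$ and $v$ are margins of $\alpha$. So, for an edge meeting $\{u,v\}$, being tied is the same condition in both: it involves $\alpha^R$ for the edge to the last vertex of $R$, and $\alpha^{\p_w}$ for an edge $\{w,w^-\}$ with $w^-\in\{u,v\}$. The remaining edges and weights are untouched.

By Proposition \ref{connected}, the clusters are the same for all DAGs in $\cD(\bp)$. Each edge of $G_{\cP}$ is reversed at some step, so its ends lie in one cluster. As $G_{\cP}$ is connected, there is a single cluster, and all tree edges are tied.

Fix $\p\in\cP$ with source $o$, and put
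$$\alpha_*=\alpha_o\prod_{w\ne o}\frac{\alpha_w}{(\alpha_w)^{\p_w}}\ \in L_V.$$
Induction along a compatible order gives $(\alpha_*)^{\q_w}=\alpha_w$ for every $w$. Hence $\bp$ is hyper Dirichlet. \qed

\end{document}
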